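\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Exa}[Thm]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\p}{\partial}

\begin{document}

\title[Equivalences and automorphisms of polynomial models]{Local equivalences and nonlinearizable CR automorphisms of polynomial models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
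For arbitrary multitype weights and in every dimension, we classify the polynomial models with a nonrigid symmetry of weight between zero and one, and we determine exactly when $k$-jet determination holds. We show that pseudoconvex models have no generalized rotations. Hence the automorphisms of a smooth pseudoconvex hypersurface with holomorphically nondegenerate model are determined by their $2$-jets. We also prove a rigidity theorem which needs no homogeneity: every local biholomorphism between Levi nonflat hypersurfaces $\Im w=P(z,\bar z)$, with $P$ polynomial or rational, is induced by a projective linear map between canonically associated hyperquadrics.
\end{abstract}

\maketitle

\section{Introduction}

The local equivalence problem of Poincar\'e \cite{Po} asks when two germs of real hypersurfaces in complex space are biholomorphic. In the Levi nondegenerate case, Chern and Moser \cite{CM} solved it by comparing the hypersurface with a hyperquadric. At a point of finite Catlin multitype \cite{C} the hyperquadric is replaced by a weighted homogeneous polynomial model. Kol\'a\v r, Meylan and Zaitsev \cite{KMZ} showed that the symmetries of this model control the automorphisms of the hypersurface.

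This paper deals with two questions studied by Kol\'a\v r and Meylan in \cite{KM}: which models have nonlinearizable symmetries, and where such symmetries come from. The answers in \cite{KM} are complete when all the weights are equal. Detailed results are known in $\C^3$ \cite{KM3,KLM} and for a class of models in $\C^4$ \cite{JM}. We answer the first question for all multitype weights. For the second we need no weights at all, and we treat local equivalences as well as infinitesimal symmetries.

We write
\begin{equation}\label{MP}
M_P=\{(z,w)\in\C^n\times\C:\ \Im w=P(z,\bar z)\},
\end{equation}
and denote by $\aut(M,p)$ the Lie algebra of \emph{symmetries} of $M$ at $p$, that is, of germs of holomorphic vector fields with real part tangent to $M$.

\begin{Def}
Give $w$ weight $1$ and $z_j$ weight $\mu_j>0$. We call $M_P$ a \emph{model} if it is holomorphically nondegenerate and $P$ is a real polynomial without pluriharmonic terms, weighted homogeneous of degree $1$. A smooth hypersurface \emph{has model $M_P$} if it is given near $0$ by $\Im w=P+\psi(z,\bar z,\Re w)$, where the Taylor series of $\psi$ contains only terms of weight greater than $1$. A real polynomial $S$ is \emph{balanced} if $ES=S$ for some holomorphic vector field $E$.
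\end{Def}

The multitype weights satisfy $\mu_j\le\frac12$, and their minimality will play no role. For these weights it is shown in \cite{KMZ} that $\g=\aut(M_P,0)$ decomposes as
\[
\g=\g_{-1}\oplus\bigoplus_j\g_{-\mu_j}\oplus\g_0\oplus\g_c\oplus\g_{nc}\oplus\g_1 .
\]
Here $\g_c\oplus\g_{nc}$ is the sum of the components with weights in $(0,1)$, and $\g_c$ consists of its \emph{rigid} elements, those commuting with $\p_w$. The elements of $\g_c$ are called generalized rotations. We use the same notation for arbitrary weights.

\begin{Thm}\label{Tnc}
Let $M_P$ be a model with all $\mu_j\le\frac12$. Then $\g_{nc}\neq0$ if and only if, in suitable weighted homogeneous polynomial coordinates $z=(z_1,z')$, either
\begin{equation}\label{I}
P=\pm|z_1|^2+S(z',\bar z')
\end{equation}
with $S$ balanced, or
\begin{equation}\label{II}
P=\Re\big(z_1\overline{Q(z')}\big)+S(z',\bar z'),
\end{equation}
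where $Q\ne0$ is holomorphic and some weighted homogeneous holomorphic vector field $Y$ in $z'$ satisfies
\begin{equation}\label{cond}
YQ=Q^2,\qquad \Im(YS-QS)=0 .
\end{equation}
In the second case the coordinates can be chosen so that
\begin{equation}\label{SR}
S=S_0+\Re(YR-QR),\qquad YS_0=QS_0,\qquad Y^2R=2Q\,YR,
\end{equation}
where $S_0,R$ are real polynomials in $z',\bar z'$, and $R$ has the weight of $z_1$ and no pluriharmonic terms. Conversely, \eqref{SR} and $YQ=Q^2$ imply \eqref{cond}.
\end{Thm}

The necessity of the shapes \eqref{I} and \eqref{II}, and the criterion in case \eqref{I}, are in \cite[Theorem 1.2]{KM}. In case \eqref{II} that theorem gives the criterion $YQ=Q^2$, $YS=QS$ for equal weights, and \cite[Example 4.6]{KM} shows that it does not extend to all weights. Theorem \ref{Tnc} identifies the missing term. If $\max\mu_j<2\min\mu_j$, then $R=0$ and the criterion of \cite{KM} remains valid. By Example \ref{Enc} the constant $2$ is optimal.

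The models with $\g_c\ne0$ are described in \cite{KM} in terms of chains. We show that none of them is pseudoconvex.

\begin{Thm}\label{Tc}
Let $M_P$ be a model with $P$ plurisubharmonic. A rigid symmetry which vanishes at $0$ and has nilpotent linear part is zero. In particular $\g_c=0$.
\end{Thm}

The next theorem extends the $1$-jet determination result \cite[Theorem 1.8]{KM} from equal to arbitrary weights, and makes it an equivalence for each $k$. Jets are ordinary, unweighted jets, and automorphisms are germs of biholomorphisms fixing $0$.

\begin{Thm}\label{Tjet}
For a model $M_P$ and $k\ge1$ the following are equivalent.
\begin{enumerate}
\item The automorphisms of every smooth hypersurface with model $M_P$ are determined by their $k$-jets at $0$.
\item No nonzero holomorphic vector field $Y$ in $z$ with $\Re YP=0$ has vanishing $k$-jet at $0$, and, if $k=1$, then $P$ is not balanced.
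\end{enumerate}
\end{Thm}

\begin{Cor}\label{Cpsc}
Let $M$ be a smooth pseudoconvex hypersurface with (holomorphically nondegenerate) model $M_P$. Then the automorphisms of $M$ are determined by their $2$-jets at $0$. If $P$ is not balanced, they are determined by their $1$-jets.
\end{Cor}

Theorem \ref{Tc} and Corollary \ref{Cpsc} concern a question of Zaitsev. Statements of this form were announced in the preprint of Kim and Kol\'a\v r \cite{KK}. Bertrand, Kol\'a\v r and Meylan \cite{BKM} later revisited that work and recorded it as covering the models with $\g_1\ne0$. They proved partial results in $\C^3$ and posed the general $2$-jet statement as a problem. They also list as open, for $n>2$, the existence of generalized rotations and of nilpotent rotations on pseudoconvex models. The results above settle these three questions. Example \ref{Epsc} shows that the nondegeneracy of the model cannot be replaced by that of $M$.

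We turn to the source of the symmetries. Let $P=P_1/P_0$ be a real rational function, with $P_0,P_1$ coprime real polynomials, and take $M_P$ in the set $P_0\ne0$. Put $\rho=P_0\Im w-P_1$ and write
\begin{equation}\label{herm}
\rho=\sum_{j=0}^{m}\epsilon_j|\phi_j(z,w)|^2,\qquad\epsilon_j=\pm1,
\end{equation}
with linearly independent holomorphic polynomials $\phi_j$. Then $\Phi=[\phi_0:\dots:\phi_m]$ maps $M_P$ into the nondegenerate hyperquadric $\HH=\{\sum\epsilon_j|x_j|^2=0\}\subset\mathbb P^m$.

\begin{Thm}\label{Tmain}
Let $P,\tilde P$ be real rational functions on $\C^n$, neither of them pluriharmonic. If $F:(M_P,p)\to(M_{\tilde P},\tilde p)$ is a germ of a biholomorphism, then
\begin{equation}\label{unit}
\tilde\rho\circ F=\pm|h|^2\rho
\end{equation}
for a holomorphic germ $h$ with $h(p)\ne0$. Consequently $m=\tilde m$, and there is a projective linear map $T$ with $T(\HH)=\tilde\HH$ and $\tilde\Phi\circ F=T\circ\Phi$.

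If $P$ is a polynomial and $M_P$ is holomorphically nondegenerate, then $\aut(M_P,p)$ consists exactly of the holomorphic germs at $p$ which are $\Phi$-related to a symmetry of $\HH$.
\end{Thm}

Thus the signature of \eqref{herm} is, up to sign, a local CR invariant. Moreover, the equivalence problem for these hypersurfaces becomes a problem of projective geometry. Let $\mathcal N\subset\mathbb P^m$ be the Zariski closure of the image of $\Phi$.

\begin{Cor}\label{Ceq}
Let $P,\tilde P$ be real polynomials on $\C^n$ with $M_P,M_{\tilde P}$ holomorphically nondegenerate. Some germ of $M_P$ is biholomorphic to some germ of $M_{\tilde P}$ if and only if the pairs $(\HH,\mathcal N)$ and $(\tilde\HH,\tilde{\mathcal N})$ are projectively equivalent.
\end{Cor}

In \cite[Theorem 1.9]{KM} the weights are equal, and a mapping into a hyperquadric is built separately for each symmetry of positive weight. It is suggested there that the statement for $\g_{nc}$ fails when the weights are unequal. By Theorem \ref{Tmain}, a single mapping serves for all symmetries and all weights. An element of $\g_{nc}$ is always related to a field on $\HH$ whose bracket with the transversal shift is a nontransversal shift. The new feature of unequal weights is that this field may have to contain a rotation as a summand (Example \ref{Enc}).

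Results like Theorem \ref{Tmain} are known for Levi nondegenerate hypersurfaces embedded in hyperquadrics with small codimension \cite{EHZ}. A projective linearization is also known when the complexified symmetry algebra contains all constant fields and the Euler field \cite{IK}. Our proof builds on the rationality of mappings along Segre varieties \cite{W,Fo}, on the iteration of Segre varieties \cite{BER}, and on the use of the defining polynomial to linearize birational automorphisms \cite{W,Z}. In our setting $F$ need not be rational, as the automorphisms of $\Im w=|z|^4$ show.

Section 2 collects notation and known facts. In Section 3 we compute local equivalences and symmetries. Sections 4 and 5 treat $\g_c$ and $\g_{nc}$, and Section 6 completes the proofs of the main results.

\section{Preliminaries}

Hermitian forms are linear in the first argument. A real polynomial can be written as $\ip\phi\phi$, where the form is nondegenerate and the components of $\phi$ are linearly independent holomorphic polynomials \cite{DA}. One takes a basis of the span of the coefficients of the antiholomorphic monomials.

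\begin{Lem}\label{Llin}
Let $\ip\cdot\cdot$ be nondegenerate, let $\phi$ be a vector of linearly independent holomorphic germs, and let $\psi$ be a vector of holomorphic germs.
\begin{enumerate}
\item If $\ip\psi\phi=0$, then $\psi=0$.
\item If $\Re\ip\psi\phi=0$, then $\psi=\Lambda\phi$ for a constant matrix $\Lambda$ which is skew-Hermitian for $\ip\cdot\cdot$.
\item Two such representations $\ip\phi\phi$ of the same function differ by a linear isometry.
\end{enumerate}
\end{Lem}

\begin{proof}
Polarize, and choose points $Z^i$ such that the vectors $\phi(Z^i)$ form a basis. In (1) we get $\ip{\psi(Z)}{\phi(Z^i)}=0$ for all $i$. In (2) we get $\ip{\psi(Z)}{\phi(Z^i)}=-\ip{\phi(Z)}{\psi(Z^i)}$, so $\psi=\Lambda\phi$, and then $\Lambda+\Lambda^*=0$ by (1). In (3), the span of the components of $\phi$ is the span of the functions $\ip{\phi(\cdot)}{\phi(Z')}$, which depends only on $\ip\phi\phi$.
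\end{proof}

Let $P$ be a polynomial. Its pluriharmonic terms can be absorbed in $w$, so assume that there are none. Then
\[
P=\ip ff,\qquad f=(f_1,\dots,f_K),\qquad f(0)=0,
\]
with $f_1,\dots,f_K$ a basis of a space $V$ of polynomials in $z$. In suitable affine coordinates,
\[
\Phi(z,w)=(f(z),w),\qquad \HH=\{(\omega,\eta)\in\C^K\times\C:\ \Im\eta=\ip\omega\omega\}.
\]
The symmetries of $\HH$ are the projective fields induced by skew-Hermitian matrices. Explicitly \cite{CM}, they are the fields
\begin{multline}\label{quad}
\big(c+\lambda\omega+A\omega+b\eta+2i\ip\omega b\omega+r\eta\omega\big)\cdot\p_\omega\\
+\big(s+2i\ip\omega c+2\lambda\eta+2i\ip\omega b\eta+r\eta^2\big)\p_\eta ,
\end{multline}
with $s,\lambda,r\in\mathbb R$, $b,c\in\C^K$ and $A$ skew-Hermitian.

Recall that $M_P$ is holomorphically nondegenerate if no nonzero germ of a holomorphic vector field is tangent to it. A field $Y+g\p_w$, where $Y$ is a combination of the $\p_{z_j}$, is tangent exactly when $g=2i\ip{Yf}f$ on $M_P$. Since $z,w,\bar z$ are independent on the complexification of $M_P$, this means $g=0$ and $Yf=0$. Hence $M_P$ is holomorphically nondegenerate if and only if $f$ has generic rank $n$, that is, if and only if
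\begin{equation}\label{nd}
Yf=0\ \Longrightarrow\ Y=0 .
\end{equation}
In this case let $N\subset\C^K$ be the Zariski closure of $f(\C^n)$. There is a nonempty Zariski open set $N^\circ\subset N$ of smooth points near each of which $f$ has a holomorphic right inverse. By Lemma \ref{Llin}, $P$ is balanced if and only if $Ef=f$ for some holomorphic field $E$.

For a model we choose each $f_j$ weighted homogeneous, of weight $\nu_j$. Then $0<\nu_j<1$. Let $H_\nu\subset\C^K$ be spanned by the coordinate vectors with $\nu_j=\nu$. Since $P$ has weight $1$, the spaces $H_\nu$ and $H_{\nu'}$ are orthogonal unless $\nu+\nu'=1$. Thus $\ip fv$ has weight $1-\nu$ for $v\in H_\nu$.

We will use two classical theorems.

\smallskip\noindent
\emph{Hurwitz's theorem} \cite[Ch.~IX, \S5]{BM}. A holomorphic function on a polydisc which is rational in each variable, for all fixed values of the other variables, is rational.

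\smallskip\noindent
\emph{Rosenlicht's theorem} \cite{R}. If $R_1,R_2$ are finitely generated $\C$-algebras without zero divisors, then every unit of $R_1\otimes_\C R_2$ has the form $u_1\otimes u_2$.

\section{Computing local equivalences}

Let $P=P_1/P_0$ be rational and not pluriharmonic, and fix $p\in M_P$. Write $Z=(z,w)$, replace $\bar Z$ by independent variables $\zeta=(\chi,\tau)$, and put $\gamma(z,\chi)=2iP(z,\chi)$. The complexification of $M_P$ is the germ at $(p,\bar p)$ of
\[
\M=\{w-\tau=\gamma(z,\chi)\}.
\]
Let $\K$ be the field of meromorphic germs in $Z$ at $p$, and $\K'$ the field of meromorphic germs in $\zeta$ at $\bar p$. Both $(z,w,\chi)$ and $(z,\chi,\tau)$ are coordinates on $\M$. Hence $\K$ and $\K'$ are subfields of the field of meromorphic germs on $\M$, and $z_1,\dots,z_n$ are algebraically independent over $\K'$. Inside that field we set
\[
\F=\K\cap\K'(z),\qquad \F'=\K'\cap\K(\chi).
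\]

\begin{Lem}\label{Ldis}
The fields $\K$ and $\K'(z)$ are linearly disjoint over $\F$. The fields $\K'$ and $\K(\chi)$ are linearly disjoint over $\F'$.
\end{Lem}

\begin{proof}
Let $L_j$ be the derivation $\p/\p\chi_j$ in the coordinates $(z,w,\chi)$. The common kernel of the $L_j$ is $\K$. In the coordinates $(z,\chi,\tau)$ we have $L_j=\p_{\chi_j}-\gamma_{\chi_j}\p_\tau$, so $L_j$ preserves $\K'(z)$.

Suppose that $\sum_{i=1}^le_ik_i=0$ is a nontrivial relation with $k_i\in\K'(z)$ and with $e_i\in\K$ linearly independent over $\F$. Take $l$ minimal and $k_1=1$. Applying $L_j$ gives a shorter relation, so $L_jk_i=0$ for all $i,j$. Then all $k_i$ lie in $\F$, a contradiction. The second statement is symmetric.
\end{proof}

\begin{Lem}\label{Lone}
Let $\varphi$ be a rational function of one variable, holomorphic at $0$, with $\varphi'(0)\ne0$. Let $U$ be holomorphic near $s_0+\varphi(0)$. If $t\mapsto U(s+\varphi(t))$ is rational for every $s$ near $s_0$, then $U$ is rational.
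\end{Lem}

\begin{proof}
For each such $s$ we have $U(w)=r_s(\varphi^{-1}(w-s))$ with $r_s$ rational. Hence $U$ is a branch of an algebraic function. The branch points of this function in $\C$ lie in $s+\Sigma$, where $\Sigma$ is the finite set of critical values in $\C$ of $\varphi:\mathbb P^1\to\mathbb P^1$. No point lies in $s+\Sigma$ for all $s$ near $s_0$. So there are no branch points in $\C$, and the algebraic function is single valued.
\end{proof}

\begin{Pro}\label{Prat}
We have $\F=\C(z,w)$.
\end{Pro}

\begin{proof}
Clearly $z_j$ and $w=\tau+\gamma$ belong to $\F$. Let $u\in\F$. Since $u\in\K'(z)$, finitely many of the elements $z^\alpha$ and $uz^\alpha$ of $\K(\chi)$ are linearly dependent over $\K'$. By Lemma \ref{Ldis} they are dependent over $\F'$. The $z^\alpha$ alone are independent over $\K'$. Therefore
\begin{equation}\label{one}
u(z,\tau+\gamma(z,\chi))=\frac{\sum a_\alpha(\chi,\tau)z^\alpha}{\sum b_\alpha(\chi,\tau)z^\alpha},\qquad a_\alpha,b_\alpha\in\F'.
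\end{equation}
Let $(y,s)\in\C^n\times\C$ be new variables near $p$. By the definition of $\F'$, the substitution $\tau=s-\gamma(y,\chi)$ turns $a_\alpha$ and $b_\alpha$ into rational functions of $\chi$ with coefficients meromorphic in $(y,s)$. The map $(y,s,z,\chi)\mapsto(z,\chi,\tau)$ is a submersion, so the denominator in \eqref{one} does not become identically zero. Hence
\begin{equation}\label{two}
u\big(z,\,s+\gamma(z,\chi)-\gamma(y,\chi)\big)=\frac{G_1(y,s;z,\chi)}{G_0(y,s;z,\chi)},
\end{equation}
where $G_1$ and $G_0\not\equiv0$ are polynomials in $(z,\chi)$ with coefficients holomorphic in $(y,s)$.

As $P$ is not pluriharmonic, $\gamma_{\chi_k}(z,\chi)-\gamma_{\chi_k}(y,\chi)\not\equiv0$ for some $k$. Choose a point $(y^1,s^1,z^1,\chi^1)$, close to the base point, where this difference and $G_0$ are nonzero. Put $\tau^1=s^1-\gamma(y^1,\chi^1)$ and $w^1=\tau^1+\gamma(z^1,\chi^1)$. For a generic choice, $u$ is holomorphic at $(z^1,w^1)$, and at $(z^1,\chi^1,\tau^1)$ the $a_\alpha,b_\alpha$ are holomorphic and the denominator in \eqref{one} is nonzero.

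Fix $z$ near $z^1$, and let $e_k$ be the $k$-th coordinate vector. By \eqref{two}, Lemma \ref{Lone} applies to $U=u(z,\cdot)$ and
\[
\varphi(t)=\gamma(z,\chi^1+te_k)-\gamma(y^1,\chi^1+te_k).
\]
So $u(z,\cdot)$ is rational. Thus, near $(z^1,\tau^1)$, the function $u(z,\tau+\gamma(z,\chi^1))$ is rational in $\tau$ for each $z$. By \eqref{one} it is rational in $z$ for each $\tau$. By Hurwitz's theorem it is rational, and hence so is $u$.
\end{proof}

Let $\mathcal R\cong\K\otimes_\C\K'$ be the ring of finite sums $\sum g_j(Z)k_j(\zeta)$ with $g_j\in\K$ and $k_j\in\K'$.

\begin{Pro}\label{Pideal}
If $G\in\mathcal R$ vanishes on $\M$, then $G/\rho\in\mathcal R$.
\end{Pro}

\begin{proof}
Let $G=\sum g_jk_j$. Choose a basis $e_1,\dots,e_l$ of the span of the $g_j$ over $\C(z,w)$, scaled so that the $g_j$ have polynomial coordinates. Then $G=\sum e_iG_i$ with $G_i\in\K'[z,w]$. The restriction of $G_i$ to $\M$ lies in $\K'(z)$. By Lemma \ref{Ldis} and Proposition \ref{Prat}, each $G_i$ vanishes on $\M$. As a polynomial in $w$ over $\K'(z)$, it has the root $\tau+\gamma$, so it is divisible in $\K'(z)[w]$ by
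\[
2i\rho=P_0w-(P_0\tau+2iP_1).
\]
The polynomials $P_0,P_1$ are coprime in $\C(\chi)[z]$, hence also in $\K'[z]$. By Gauss's lemma, $G_i/\rho\in\K'[z,w]$.
\end{proof}

\begin{Pro}\label{Punit}
Every $F$ as in Theorem \ref{Tmain} satisfies \eqref{unit}.
\end{Pro}

\begin{proof}
Since $\tilde\rho$ is a polynomial, $\tilde\rho(F(Z),\bar F(\zeta))$ belongs to $\mathcal R$, and it vanishes on $\M$. So $q=\tilde\rho(F,\bar F)/\rho$ lies in $\mathcal R$. Applying the same argument to $F^{-1}$ and composing with $(F,\bar F)$, we get $1/q\in\mathcal R$. Both $q$ and $1/q$ lie in a tensor product of finitely generated subalgebras of $\K$ and $\K'$. By Rosenlicht's theorem, $q=g(Z)k(\zeta)$.

As a quotient of two defining functions, $q$ is holomorphic and nonzero at $(p,\bar p)$, and $q(Z,\bar Z)$ is real. Hence
\[
q(Z,\bar Z)=\frac{q(Z,\bar p)\,q(p,\bar Z)}{q(p,\bar p)}=\frac{|q(Z,\bar p)|^2}{q(p,\bar p)}.\qedhere
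\]
\end{proof}

\begin{Pro}\label{Palg}
Let $P=\ip ff$ be a polynomial without pluriharmonic terms, with $M_P$ holomorphically nondegenerate. A germ $X$ lies in $\aut(M_P,p)$ if and only if it is $\Phi$-related to a field \eqref{quad}. Equivalently,
\begin{equation}\label{X}
X=Y_0+wY_1+\big(s+2i\ip fc+2\lambda w+2i\ip fbw+rw^2\big)\p_w,
\end{equation}
where $Y_0,Y_1$ are holomorphic vector fields in $z$ such that
\begin{equation}\label{Y}
Y_0f=c+\lambda f+Af+2i\ip fbf,\qquad Y_1f=b+rf .
\end{equation}
\end{Pro}

\begin{proof}
Let $F_t$ be the real flow of $X\in\aut(M_P,p)$. Then $\rho\circ F_t=q_t\rho$ with $q_t$ real analytic in $(t,Z)$ and $q_0=1$. By Proposition \ref{Punit}, $\log q_t$ is pluriharmonic. Differentiating at $t=0$, we get $(X+\bar X)\rho=(h+\bar h)\rho$ with $h$ holomorphic. If $\rho=\ip\phi\phi$ is the decomposition \eqref{herm}, this reads $\Re\ip{X\phi-h\phi}\phi=0$. By Lemma \ref{Llin}, $X\phi=h\phi+\Lambda\phi$ with $\Lambda$ skew-Hermitian. So $X$ is $\Phi$-related to the projective field induced by $\Lambda$. The converse holds because $M_P=\Phi^{-1}(\HH)$.

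Being $\Phi$-related to \eqref{quad} prescribes $Xw$ and $Xf$. Since $Xf$ is affine in $w$, so is the $\p_z$-part of $X$, by \eqref{nd}. This gives \eqref{X} and \eqref{Y}.
\end{proof}

\begin{Exa}
Theorem \ref{Tmain} fails in the Levi flat case: for $P=\tilde P=0$ and $F=(z,w+w^2)$, the quotient of the defining functions is $1+2\Re w$. It also fails for algebraic $P$. Near $(1,i)$ the map $(\sqrt z,w)$ sends $\Im w=|z|$ to $\Im w=|z|^2$. The irreducible defining polynomials $(\Im w)^2-|z|^2$ and $\Im w-|z|^2$ have Hermitian ranks $4$ and $3$.
\end{Exa}

\section{Computing $\g_c$ for pseudoconvex models}

We will follow $P$ along the complexified flow of a rigid symmetry. This flow need not be complete, but on $N$ it is linear and exists for all times. Large imaginary times then contradict the following lemma.

\begin{Lem}\label{Lpsh}
Let $u(t,z)=\sum_{k=0}^l a_k(z,\bar z)(\Im t)^k$, where $l\ge1$ and the $a_k$ are real polynomials. If $u$ is plurisubharmonic on $\C\times\C^n$, then $a_l$ is constant.
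\end{Lem}

\begin{proof}
Restricting to complex lines, we may assume $n=1$. Put $a=a_l$. The function $(\Im t)^la=\lim_{\epsilon\to0^+}\epsilon^{l}u(t/\epsilon,z)$ is plurisubharmonic. The diagonal entries and the determinant of its Levi matrix at $\Im t=1$ give
\[
(l-1)a\ge0,\qquad a_{z\bar z}\ge0,\qquad (l-1)\,a\,a_{z\bar z}\ge l\,|a_z|^2 .
\]
If $l=1$, then $a_z=0$. If $l\ge2$, put $\kappa=1/(l-1)$ and $v=-(1+a)^{-\kappa}$. Then
\[
v_{z\bar z}=\kappa(1+a)^{-\kappa-2}\Big((1+a)a_{z\bar z}-\frac l{l-1}|a_z|^2\Big)\ge0 .
\]
So $v$ is a negative subharmonic function on $\C$, hence constant.
\end{proof}

\begin{Pro}\label{Pnil}
Let $P=\ip ff$ be plurisubharmonic on $\C^n$, with $f(0)=0$ and $f$ of generic rank $n$. Let $Y$ be a germ at $0$ of a holomorphic vector field with $Yf=Af$, where $A$ is skew-Hermitian and nilpotent. Then $Y=0$.
\end{Pro}

\begin{proof}
Consider the polynomial map $\Psi(t,z)=e^{tA}f(z)$. For small $(t,z)$ it equals $f(\exp(tY)z)$, so $\Psi(\C\times\C^n)\subset N$. The set $\Psi^{-1}(N^\circ)$ is Zariski open, and it is nonempty because $\Psi(0,\cdot)=f$. Near each of its points we have $\Psi=f\circ\sigma\circ\Psi$, with $\sigma$ a local holomorphic right inverse of $f$. Hence $u=\ip\Psi\Psi=P\circ\sigma\circ\Psi$ is plurisubharmonic on this dense set. By continuity of the Levi form, $u$ is plurisubharmonic on $\C\times\C^n$.

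Since $A$ is skew-Hermitian,
\[
u=\ip{e^{(t-\bar t)A}f}f=\sum_{k\ge0}\frac{(2i\Im t)^k}{k!}\ip{A^kf}f .
\]
Suppose $A\ne0$, and let $l\ge1$ be maximal with $A^l\neq0$. By Lemma \ref{Lpsh}, $\ip{A^lf}f$ is constant, hence zero because $f(0)=0$. By Lemma \ref{Llin}, $A^lf=0$, so $A^l=0$, a contradiction. Thus $A=0$, and $Y=0$ by \eqref{nd}.
\end{proof}

\begin{Exa}\label{Epsc}
Let $P=|z_2|^2+(\Re z_1\bar z_2^k)^2$ with $k\ge1$. The space $V$ contains $z_2$ and $z_1^2$, so $M_P$ is holomorphically nondegenerate. With $v_1'=\bar z_2^kv_1$, the Levi form of $P$ on $(v_1,v_2)$ near $0$ equals
\[
\tfrac12|v_1'|^2+|v_2|^2+O(|z_1|)\big(|v_1'|^2+|v_2|^2\big).
\]
So $M_P$ is pseudoconvex near $0$. The automorphism $(z_1+iz_2^k,z_2,w)$ has the same $(k-1)$-jet as the identity. Thus there is no uniform jet order for holomorphically nondegenerate pseudoconvex hypersurfaces.
\end{Exa}

\section{Computing $\g_{nc}$}

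Throughout this section $M_P$ is a model with all $\mu_j\le\frac12$.

\begin{Pro}\label{Pnec}
If $\g_{nc}\neq0$, then in suitable coordinates $P$ has the form \eqref{I} with $S$ balanced, or the form \eqref{II} with \eqref{cond} and \eqref{SR}.
\end{Pro}

\begin{proof}
Let $X$ be a nonrigid symmetry of weight $1-\mu\in(0,1)$, written as in \eqref{X}. The polynomial $Xw$ has weight $2-\mu\in(1,2)$, while the $f_j$ have weights in $(0,1)$. So $s,c,\lambda,r$ vanish, and
\begin{equation}\label{red}
Y_1f=b,\qquad Y_0f=Af+2i\ip fbf .
\end{equation}
If $b=0$, then $Y_1=0$ and $X$ is rigid. Hence $b\neq0$ and $Y_1(0)\ne0$. Since $Y_1$ has weight $-\mu$, we have $b\in H_\mu$. After renumbering, $Y_1z_1$ is a nonzero constant and $\mu=\mu_1\le\frac12$.

The field $Y_1$ lowers weights, so its flow is polynomial. The map $(t,z')\mapsto\exp(tY_1)(0,z')$ is weighted homogeneous with invertible differential at $0$, so its inverse is polynomial too. In the resulting coordinates $Y_1=\p_{z_1}$, and $f-z_1b$ depends only on $z'$.

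By \eqref{red}, $(Af)_j$ has weight $\nu_j+1-\mu$. Thus for $v\in H_\nu$ the element $\ip{Af}v=-\ip f{Av}$ of $V$ has weight $2-\mu-\nu$. All weights in $V$ are less than $1$. Since $\mu\le\frac12$, we obtain
\begin{equation}\label{A}
AH_\mu=AH_{1-\mu}=0,\qquad A^2=0 .
\end{equation}

\emph{Case 1: $\ip bb\neq0$.} Then $\mu=\frac12$. Take $\ip fb/\ip bb$, which has the form $z_1+\theta(z')$, as the new coordinate $z_1$. Then $f=z_1b+g(z')$ with $g\perp b$, and
\[
P=\ip bb|z_1|^2+S,\qquad S=\ip gg .
\]
Let $Y'$ be the $\p_{z'}$-part of $Y_0$. Projecting \eqref{red} onto $b^\perp$ and using $Ab=0$, we get
\[
Y'g=Ag+2i\ip bb\,z_1g .
\]
The coefficient of $z_1$ gives a holomorphic field $E$ in $z'$ with $Eg=g$. So $S$ is balanced, and rescaling $z_1$ gives \eqref{I}.

\emph{Case 2: $\ip bb=0$.} Then $Q=\ip fb$ is nonzero, depends only on $z'$, and has weight $1-\mu$. Choose $b'\in H_{1-\mu}$ with $\ip b{b'}=1$ and $\ip{b'}{b'}=0$. The last condition is automatic if $\mu\ne\frac12$, and is otherwise achieved by subtracting a real multiple of $b$. Take $\ip f{b'}$ as the new coordinate $z_1$. Then $f=z_1b+Qb'+g(z')$ with $g\perp b,b'$, and
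\[
P=2\Re(z_1\bar Q)+S,\qquad S=\ip gg .
\]
By \eqref{A}, $Af=Ag$ is orthogonal to $b$ and $b'$. Let $2iY$ be the $\p_{z'}$-part of $Y_0$, evaluated at $z_1=0$. The components of \eqref{red} along $b'$ and $\{b,b'\}^\perp$ give
\[
YQ=Q^2,\qquad Dg=\tfrac1{2i}Ag,\qquad\text{where } D=Y-Q .
\]
Hence $DS=\frac1{2i}\ip{Ag}g$ is real. After rescaling $z_1$ we have \eqref{II} and \eqref{cond}.

It remains to prove \eqref{SR}. Let $U$ be the span of the components of $g$, which are weighted homogeneous and vanish at $0$. Then $DU\subset U$, and $D^2U=0$ by \eqref{A}. Choose weighted homogeneous $u_j\in U$ such that the $Du_j$ form a basis of $DU$. The polynomial $DS$ lies in $DU\otimes\overline U$ and is real, so
\[
DS=\sum c_{jk}\,Du_j\,\overline{Du_k}
\]
with $(c_{jk})$ Hermitian. Put $R=2\sum c_{jk}u_j\bar u_k$. This polynomial is real, has no pluriharmonic terms, and has weight $(2-\mu)-2(1-\mu)=\mu$. It satisfies $D^2R=0$ and $D\bar DR=2DS$. Therefore
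\[
D\Re(DR)=\tfrac12\big(D^2R+D\bar DR\big)=DS,
\]
and $S_0=S-\Re(DR)$ satisfies $DS_0=0$. Finally, $YQ=Q^2$ gives $D^2=Y^2-2QY$, so $D^2R=0$ is the last equation in \eqref{SR}.
\end{proof}

\begin{Pro}\label{Psuf}
If $P$ has the form \eqref{I} with $S$ balanced, or the form \eqref{II} with \eqref{cond}, then $\g_{nc}\neq0$.
\end{Pro}

\begin{proof}
Let $\rho=\Im w-P$. In the first case write $P=\epsilon|z_1|^2+S$, take $E$ of weight $0$ with $ES=S$, and put
\[
X=w\p_{z_1}+2i\epsilon z_1\big(z_1\p_{z_1}+E+w\p_w\big).
\]
Then $X\rho=2i\epsilon z_1\rho+\epsilon(z_1\bar w-w\bar z_1)$. In the second case put
\[
X=w\p_{z_1}+i\big(Qz_1\p_{z_1}+Y+Qw\p_w\big).
\]
Then $X\rho=iQ\rho+\frac12(Q\bar w-w\bar Q)-i(YS-QS)$. In both cases $\Re X\rho$ vanishes on $M_P$. The field $X$ is nonrigid and has weight $1-\mu_1$.
\end{proof}

\begin{Exa}\label{Enc}
The following is a variant of \cite[Example 4.6]{KM}. Let
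\[
P=\Re(z_1\bar z_2^l)+|z_3|^2\Re z_2^l,\qquad \mu_1=\mu_2=2\mu_3=\tfrac1{l+1}.
\]
It satisfies \eqref{SR} with $Q=z_2^l$, $Y=\frac1lz_2^{l+1}\p_{z_2}$, $S_0=0$ and $R=-|z_3|^2$. So $\g_{nc}\ne0$.

The space $V$ contains $z_2^l$, $z_3$ and their product. Hence no meromorphic vector field $E$ satisfies $Ef=f$. In particular $P$ cannot be brought to the form \eqref{I} with $S$ balanced. Nor can it be brought to the form \eqref{II} with $YQ=Q^2$ and $YS=QS$, since then $E=z_1\p_{z_1}+Y/Q$ would satisfy $Ef=f$. For the same reason $A\neq0$ in \eqref{red}.
\end{Exa}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Equation \eqref{unit} is Proposition \ref{Punit}. It gives two representations of one function,
\[
\sum\tilde\epsilon_j|\tilde\phi_j\circ F|^2=\pm\sum\epsilon_j|h\phi_j|^2,
\]
each by linearly independent germs. By Lemma \ref{Llin}, $\tilde\phi\circ F=hT\phi$ for an invertible matrix $T$ which preserves the Hermitian forms up to sign. The last assertion is Proposition \ref{Palg}.
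\end{proof}

\begin{proof}[Proof of Corollary \ref{Ceq}]
If $\tilde\Phi\circ F=T\circ\Phi$ on an open set, then $T(\mathcal N)=\tilde{\mathcal N}$. This proves necessity. Conversely, let $T$ be an equivalence of the pairs. No proper complex algebraic subset of $\C^{n+1}$ contains $M_P$. So there is $p\in M_P$ at which $\Phi$ is an immersion and $T\Phi(p)\in\tilde N^\circ\times\C$. Let $\sigma$ be a local right inverse of $\tilde\Phi$ at $T\Phi(p)$. Then $\sigma\circ T\circ\Phi$ is a local biholomorphism, and it maps $M_P$ into $\tilde\Phi^{-1}(\tilde\HH)=M_{\tilde P}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tnc}]
The equivalence and \eqref{SR} follow from Propositions \ref{Pnec} and \ref{Psuf}. If \eqref{SR} and $YQ=Q^2$ hold, put $D=Y-Q$. Then $DS=\frac12D\bar DR$, which is real because $D$ and $\bar D$ commute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tc}]
Write the symmetry as in \eqref{X}. Rigidity gives $Y_1=0$, $b=0$ and $\lambda=r=0$. Vanishing at $0$ gives $s=0$ and $c=0$. So it is a field $Y$ in $z$ with $Yf=Af$. If the linear part of $Y$ is nilpotent, then $Y$ acts nilpotently on jets at $0$ of any fixed order. The space $V$ embeds in the jets of high order, so $A$ is nilpotent. By Proposition \ref{Pnil}, $Y=0$. An element of $\g_c$ raises weights, so it vanishes at $0$ and has nilpotent linear part.
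\end{proof}

\begin{proof}[Proof of Theorem \ref{Tjet}]
Suppose that (2) fails. Then $M_P$ has a nonzero symmetry with vanishing $k$-jet. It is either $Y$ or, when $k=1$, the field $wE+w^2\p_w$, where $E$ has weight $0$ and $Ef=f$. Its flow contradicts (1) for $M_P$ itself.

Suppose that (1) fails. Then some $M$ with model $M_P$ has an automorphism $F\ne\mathrm{id}$ with the $k$-jet of the identity. Let $F^*$ be the operator of composition with $(F,\bar F)$ on $\C[[Z,\bar Z]]$. Since $F^*-1$ raises the order of vanishing by at least $k$, the series $\log F^*$ is defined. It is a derivation $\xi+\bar\xi$, where $\xi\neq0$ is a formal holomorphic vector field with vanishing $k$-jet.

Let $\hat\rho$ be the Taylor series of $\Im w-P-\psi$. The ideal $(\hat\rho)$ is closed and $F^*$-invariant, so $(\xi+\bar\xi)\hat\rho\in(\hat\rho)$. Taking the terms of lowest weight, we see that the lowest weight component $X\neq0$ of $\xi$ is a polynomial symmetry of $M_P$. Its $k$-jet vanishes.

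Write $X$ as in \eqref{X}. The vanishing of the $1$-jet gives $s=\lambda=0$ and $Y_0(0)=Y_1(0)=0$. Evaluating \eqref{Y} at $0$, we get $b=c=0$. If $r\ne0$, then $k=1$ and $(Y_1/r)f=f$, so $P$ is balanced. If $r=0$, then $Y_1=0$ and $X=Y_0$ satisfies $Y_0f=Af$, so $\Re Y_0P=0$. In both cases (2) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cpsc}]
As $\epsilon\to0^+$, the functions
\[
\epsilon^{-1}\psi(\epsilon^{\mu_1}z_1,\dots,\epsilon^{\mu_n}z_n,\epsilon\Re w)
\]
tend to $0$ in $C^2$ on compact sets. So $M_P$ is a limit of pseudoconvex dilates of $M$. After replacing $w$ by $-w$ if necessary, $P$ is plurisubharmonic on $\C^n$. By Theorem \ref{Tc}, no nonzero field $Y$ with $\Re YP=0$ has vanishing $1$-jet. Hence condition (2) of Theorem \ref{Tjet} holds for $k=2$, and also for $k=1$ if $P$ is not balanced.
\end{proof}

\end{document}
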